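\documentclass[paper=a4,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{CorC}{Corollary C}

\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\pcore}{\mathrm{O}}
\newcommand{\SL}{\operatorname{SL}}

\title{Sylow subgroups of maximal class\\ and character tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
Moretó and Sambale proved that groups with the same character table agree on whether their Sylow $p$-subgroups have maximal class. We give a simpler proof. The part of their argument that rests on fusion systems and essential subgroups is replaced by a short application of Sylow's theorem, which works for all primes at once. Their structure theorem for groups with such Sylow subgroups follows as well.
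\end{abstract}

\section{Introduction}

Let $G$ be a finite group with Sylow $p$-subgroup $P$. Problem~12 on Brauer's list \cite{Brauer} asks for the information on $P$ that is stored in the character table $X(G)$. Kimmerle--Sandling~\cite{KS} showed that $X(G)$ detects whether $P$ is abelian, and Navarro--Sambale~\cite{NS} did the same for the conditions $|P:P'|=p^2$ and $|P:\Z(P)|=p^2$. The subject of this note is the following result of Moretó--Sambale \cite[Theorem~A]{MS}. The case $p=2$ was obtained earlier by Navarro--Sambale--Tiep~\cite{NST}.

\begin{ThmA}
Let $p$ be a prime, and let $G$ and $H$ be finite groups with the same character table. Then the Sylow $p$-subgroups of $G$ have maximal class if and only if those of $H$ do.
\end{ThmA}

An element $x\in P$ with $|\C_G(x)|_p=p^2$ is visible in $X(G)$ and forces $P$ to have maximal class, as was already exploited in \cite{NS}. The difficulty is the converse: an element with a small centralizer in $P$ may have a large centralizer in $G$. In \cite{MS} this is controlled through the fusion system of $G$. Alperin's fusion theorem reduces the question to essential subgroups, a theorem of Grazian--Parker \cite[Theorem~D]{GP} shows that the relevant ones are so-called pearls, and the two types of pearls are then excluded by means of their automorphism groups. (For odd $p$, the part of \cite{GP} needed there goes back to Grazian \cite[Corollary~1.8]{Grazian}.)

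We replace all of this by one observation, Proposition~\ref{fusion} below: if $|\C_P(x)|=p^2<|\C_G(x)|_p$, then $x$ is conjugate to an element of the second center of $P$. Its proof uses Sylow's theorem and the size of a conjugacy class. It leads directly to a criterion for arbitrary $G$, so the proof of Theorem~A also needs neither Tate's theorem nor a reduction to quasisimple groups.

\begin{ThmB}
Let $P$ be a Sylow $p$-subgroup of a finite group $G$ with $|P|\ge p^3$. Let $L/K$ be a chief factor of $G$ such that $p$ divides $|L:K|$, but not $|G:L|$. Then $P$ has maximal class if and only if one of the following holds:
\begin{enumerate}[(i)]
\item Some $x\in P$ satisfies $|\C_G(x)|_p=p^2$.
\item $|K|_p\le p$ and the Sylow $p$-subgroups of $L/K$ have maximal class. If $|K|_p=p$, then in addition $K$ contains every $x\in P$ with $|\C_G(x)|_p=|P|$.
\end{enumerate}
\end{ThmB}

The shape of this dichotomy, and the way it is read off from $X(G)$, are taken from \cite{MS}. As there, we quote the textbook theory of $p$-groups of maximal class and the fact that $X(G)$ determines the chief factors of $G$. The latter is our only use of the classification of finite simple groups. For $|P|=p^3$, Theorem~A amounts to recognizing abelian Sylow subgroups, and for odd $p$ we know of no classification-free proof even of this case.

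Finally, we recover the structure theorem \cite[Theorem~B]{MS}. The results of \cite{MS} on $2$-generated and minimal non-abelian Sylow subgroups are separate from Theorem~A and are not considered here.

\begin{CorC}
Let $G$ be a finite group with $\pcore_{p'}(G)=1$ and $\pcore^{p'}(G)=G$, whose Sylow $p$-subgroup $P$ has maximal class. If no $x\in P$ satisfies $|\C_G(x)|_p=p^2$, then $G$ is quasisimple with center of order at most $p$.
\end{CorC}

\section{\texorpdfstring{$p$}{p}-groups of maximal class}

All groups are finite, and $m_p$ is the $p$-part of an integer $m$. We write $\Z_i(P)$ for the terms of the upper central series of $P$, so that $\Z_1(P)=\Z(P)$. A group $P$ of order $p^n\ge p^2$ has \emph{maximal class} if its nilpotency class is $n-1$. We call $x\in P$ \emph{uniform} if $|\C_P(x)|=p^2$. The first lemma collects classical results of Suzuki and Blackburn~\cite{Blackburn}.

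\begin{Lem}\label{classical}
Let $P$ be a group of order $p^n\ge p^3$.
\begin{enumerate}[(i)]
\item If $P$ contains a uniform element, then $P$ has maximal class.
\item If $P$ has maximal class, then $P'=\Z_{n-2}(P)$, and for $1\le i\le n-2$ the group $\Z_i(P)$ is the unique normal subgroup of order $p^i$.
\item If $P$ has maximal class, then $P$ is generated by its uniform elements.
\end{enumerate}
\end{Lem}
\begin{proof}
For (i) and (ii) see \cite[Satz~III.14.23 and Hilfssatz~III.14.2]{Huppert}.

For (iii) we note that the non-uniform elements are covered by at most $p-1$ maximal subgroups. If $n=3$, they are central. Let $n\ge4$. If $p=2$, then $P$ is dihedral, semidihedral or quaternion \cite[Satz~III.11.9]{Huppert}, and they lie in the cyclic maximal subgroup. If $p>2$, they lie in the union of the maximal subgroups $\C_P(P'/\Z_{n-4}(P))$ and $\C_P(\Z_2(P))$ by \cite[Hilfssatz~III.14.13]{Huppert}. Since a union of $p$ maximal subgroups has fewer than $|P|$ elements, no maximal subgroup contains all uniform elements.
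\end{proof}

\begin{Lem}\label{chain}
Let $x$ be a uniform element of a group $P$ of order $p^n\ge p^3$. Put $Q_i:=\langle x\rangle\Z_i(P)$ for $1\le i\le n-1$. Then
\[\C_P(x)=Q_1<Q_2<\ldots<Q_{n-1}=P\]
and $|Q_i|=p^{i+1}$. For $i\le n-2$, every element of $Q_i\setminus\Z_i(P)$ is uniform in $P$.
\end{Lem}
\begin{proof}
By Lemma~\ref{classical}, $P$ has maximal class. As $x$ is not central, $\C_P(x)=Q_1$ and $x^p\in\Z(P)$. For $0<j<p$ the element $x^j$ is uniform. Its conjugacy class lies in $x^jP'$ and has $p^{n-2}=|P'|$ elements, so it equals $x^jP'$. Thus, $x^jP'$ consists of uniform elements, and in particular $x\notin P'$. For $i\le n-2$ we have $\Z_i(P)\le P'$. Hence, $Q_i\setminus\Z_i(P)$ is the disjoint union of the cosets $x^j\Z_i(P)\subseteq x^jP'$ with $0<j<p$. All claims follow.
\end{proof}

The next result is the heart of the proof. The chain $(Q_i)$ also appears in the study of pearls in \cite{Grazian}, and the maximal choice below is in the spirit of Alperin's proof of his fusion theorem \cite{Alperin}. No result from these papers is used.

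\begin{Prop}\label{fusion}
Let $P$ be a Sylow $p$-subgroup of $G$ with $|P|=p^n\ge p^3$, and let $x$ be a uniform element of $P$. If $|\C_G(x)|_p>p^2$, then $x$ is conjugate in $G$ to an element of $P'\cap\Z_2(P)$.
\end{Prop}
\begin{proof}
Let $Q_i$ be as in Lemma~\ref{chain}. Choose $k$ as large as possible such that there is a subgroup $R$ with
\[Q_k<R\le G,\qquad |R:Q_k|=p,\qquad |\C_R(x)|>p^2.\]
The value $k=1$ is admissible, because $Q_1$ is a $p$-subgroup of $\C_G(x)$, but not a Sylow subgroup. Since $Q_{n-1}=P$ is a Sylow subgroup of $G$, we have $k\le n-2$. The $p$-groups $R$ and $Q_{k+1}$ both contain $Q_k$ with index $p$, so they lie in $\N_G(Q_k)$.

We claim that $Q_{k+1}$ is a Sylow $p$-subgroup of $\N_G(Q_k)$. If not, then $Q_{k+1}$ has index $p$ in some $T\le\N_G(Q_k)$. All $T$-conjugates of $x$ lie in $Q_k\setminus\{1\}$, and therefore
\[|\C_T(x)|>|T|/|Q_k|=p^2.\]
This contradicts the maximality of $k$.

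By Sylow's theorem, $gRg^{-1}=Q_{k+1}$ for some $g\in\N_G(Q_k)$. The element $y:=gxg^{-1}\in Q_k$ satisfies $|\C_P(y)|\ge|\C_R(x)|>p^2$. Hence, $y\in\Z_k(P)\le P'$ by Lemma~\ref{chain}. If $k=1$, we are done. If $k\ge2$, then $\Z_2(P)$ has order $p^2$ and lies in $Q_k$. Since $[P',\Z_2(P)]=1$ holds in every group, $\Z_2(P)\le\C_{Q_k}(y)$. On the other hand, $|\C_{Q_k}(y)|=|\C_{Q_k}(x)|=p^2$ as $g$ normalizes $Q_k$. Consequently, $y\in\C_{Q_k}(y)=\Z_2(P)$.
\end{proof}

One cannot replace $\Z_2(P)$ by $\Z(P)$ here. For $G=\SL(2,9)$ and $p=2$, the group $P$ is quaternion of order $16$. Its uniform elements have order $4$ and are conjugate in $G$ to the generators of $\Z_2(P)$.

\section{Chief factors and character tables}

\begin{ThmB}
Let $P$ be a Sylow $p$-subgroup of a finite group $G$ with $|P|\ge p^3$. Let $L/K$ be a chief factor of $G$ such that $p$ divides $|L:K|$, but not $|G:L|$. Then $P$ has maximal class if and only if one of the following holds:
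\begin{enumerate}[(i)]
\item Some $x\in P$ satisfies $|\C_G(x)|_p=p^2$.
\item $|K|_p\le p$ and the Sylow $p$-subgroups of $L/K$ have maximal class. If $|K|_p=p$, then in addition $K$ contains every $x\in P$ with $|\C_G(x)|_p=|P|$.
\end{enumerate}
\end{ThmB}
\begin{proof}
Let $M:=P\cap K$. This is a proper normal subgroup of $P$ of order $|K|_p$, and $P/M$ is isomorphic to a Sylow $p$-subgroup of $L/K$.

Suppose that $P$ has maximal class and that (i) fails. Assume that $|M|\ge p^2$. Then $P'\cap\Z_2(P)\le M$ by Lemma~\ref{classical}(ii). By Proposition~\ref{fusion}, every uniform element of $P$ has a conjugate in $K$, and so it lies in $K$. Now Lemma~\ref{classical}(iii) gives $P\le K$, a contradiction. Therefore, $M=1$ or $M=\Z(P)$. In both cases $P/M$ has maximal class. If $M=\Z(P)$, then every $x\in P$ with $|\C_G(x)|_p=|P|$ is central in some Sylow $p$-subgroup, hence conjugate into $\Z(P)\le K$. Thus, $x\in K$ and (ii) holds.

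Conversely, let $x$ be as in (i). Then $x\notin\Z(P)$ and $p^2\le|\langle x\rangle\Z(P)|\le|\C_P(x)|\le p^2$. So $P$ has maximal class by Lemma~\ref{classical}(i). Finally, suppose that (ii) holds. If $M=1$, there is nothing to prove. If $|M|=p$, the additional condition gives $\Z(P)\le M$, whence $\Z(P)=M$. Then $|P|=p|P/M|$, and the class of $P$ exceeds that of $P/M$ by one. Again $P$ has maximal class.
\end{proof}

The table $X(G)$ displays the centralizer orders, by the second orthogonality relation. It also displays the normal subgroups as unions of conjugacy classes, together with their orders, since they are the intersections of kernels of irreducible characters. We use two further known facts.
\begin{enumerate}[(a)]
\item $X(G)$ determines which of its columns belong to $p$-elements (Higman, see \cite[Corollary~7.18]{Navarro}).
\item $X(G)$ determines the chief factors of $G$ up to isomorphism (see \cite[Theorem~5]{KS} or \cite[Theorem~4.1]{NS}). This rests on the theorem on orders of simple groups in \cite[Theorem~6.1]{KLST}.
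\end{enumerate}

\begin{ThmA}
Let $p$ be a prime, and let $G$ and $H$ be finite groups with the same character table. Then the Sylow $p$-subgroups of $G$ have maximal class if and only if those of $H$ do.
\end{ThmA}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$. We decide from $X(G)$ alone whether $P$ has maximal class. If $|P|\le p^2$, the answer depends only on $|P|$. Otherwise, select a chief series of $G$ from $X(G)$, and let $L/K$ be its highest factor of order divisible by $p$. Then Theorem~B applies.

The conditions on $x$ in Theorem~B are invariant under conjugation, so we may let $x$ run over all $p$-elements of $G$. By (a), these conditions can be checked in $X(G)$, and so can the value of $|K|_p$. If $|K|_p\le p$, then $L/K$ is the only factor of the series whose order is divisible by $p^2$. By (b), its isomorphism type is known, and with it the class of its Sylow $p$-subgroups. Hence, $X(G)$ determines whether (i) or (ii) of Theorem~B holds.
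\end{proof}

It remains to derive the structure theorem. Here we follow \cite{MS} and apply Tate's theorem: if $K\unlhd G$ and $P\cap K\le\Phi(P)$, then $K$ has a normal $p$-complement \cite[Satz~IV.4.7]{Huppert}.

\begin{CorC}
Let $G$ be a finite group with $\pcore_{p'}(G)=1$ and $\pcore^{p'}(G)=G$, whose Sylow $p$-subgroup $P$ has maximal class. If no $x\in P$ satisfies $|\C_G(x)|_p=p^2$, then $G$ is quasisimple with center of order at most $p$.
\end{CorC}
\begin{proof}
Taking $x=1$ shows that $|P|\ge p^3$. Let $K$ be a maximal normal subgroup of $G$. Then $p$ divides $|G:K|$, and Theorem~B with $L=G$ yields $|K|_p\le p$. Hence, $P\cap K\le\Z(P)\le P'$. Tate's theorem and $\pcore_{p'}(G)=1$ imply that $K$ is a $p$-group, so $K\le\Z(P)$ and $K\le G'$. The normal subgroup $\C_G(K)$ contains $P$ and therefore equals $G$. The simple group $G/K$ is non-abelian, since $p^2$ divides its order. Thus, $G$ is perfect and $\Z(G)=K$ has order at most $p$.
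\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{Alperin}
J.~L. Alperin, \textit{Sylow intersections and fusion}, J. Algebra \textbf{6} (1967), 222--241.

\bibitem{Blackburn}
N. Blackburn, \textit{On a special class of $p$-groups}, Acta Math. \textbf{100} (1958), 45--92.

\bibitem{Brauer}
R. Brauer, \textit{Representations of finite groups}, in: Lectures on Modern Mathematics, Vol.~I, 133--175, Wiley, New York, 1963.

\bibitem{Grazian}
V. Grazian, \textit{Fusion systems containing pearls}, arXiv:1710.07088.

\bibitem{GP}
V. Grazian and C. Parker, \textit{Saturated fusion systems on $p$-groups of maximal class}, arXiv:2011.05011.

\bibitem{Huppert}
B. Huppert, \textit{Endliche Gruppen I}, Grundlehren der mathematischen Wissenschaften, Vol.~134, Springer, Berlin, 1967.

\bibitem{KLST}
W. Kimmerle, R. Lyons, R. Sandling and D.~N. Teague, \textit{Composition factors from the group ring and Artin's theorem on orders of simple groups}, Proc. London Math. Soc. (3) \textbf{60} (1990), 89--122.

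\bibitem{KS}
W. Kimmerle and R. Sandling, \textit{Group-theoretic and group ring-theoretic determination of certain Sylow and Hall subgroups and the resolution of a question of R.~Brauer}, J. Algebra \textbf{171} (1995), 329--346.

\bibitem{MS}
A. Moretó and B. Sambale, \textit{Groups with $2$-generated Sylow subgroups and their character tables}, arXiv:2205.13167.

\bibitem{Navarro}
G. Navarro, \textit{Character theory and the McKay conjecture}, Cambridge University Press, Cambridge, 2018.

\bibitem{NS}
G. Navarro and B. Sambale, \textit{Characters, commutators and centers of Sylow subgroups}, arXiv:2204.04407.

\bibitem{NST}
G. Navarro, B. Sambale and P.~H. Tiep, \textit{Characters and Sylow $2$-subgroup abelianization}, J. Pure Appl. Algebra \textbf{222} (2018), 3721--3731.

\end{thebibliography}
\end{small}
\end{document}
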